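\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Hom}[3][R]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\Ext}[4][R]{\operatorname{Ext}_{#1}^{#2}(#3,#4)}
\newcommand{\Tor}[4][R]{\operatorname{Tor}^{#1}_{#2}(#3,#4)}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
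\newcommand{\fe}{\mathfrak e}
\newcommand{\catc}{\mathcal C}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Homology of Matlis reflexive modules]{Homology of Matlis reflexive modules\\ over non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring. We give a necessary and sufficient condition for $\Ext iM{M'}$ and $\Tor iM{M'}$ to be Matlis reflexive for all Matlis reflexive $R$-modules $M$ and $M'$. When $R$ is locally quotient finite-dimensional (e.g., noetherian, Pr\"ufer, or linearly compact), we prove that these modules are Matlis reflexive and that $\Ext iM{M'}^\vee\cong\Tor iM{M'^\vee}$, provided that $i\leq 1$ or that $R$ has no infinite descending chain of primes. Here $M$ need only be quotient finite-dimensional. The proviso cannot be deleted: we construct a linearly compact domain over which the conclusion fails in every degree $i\geq 2$.
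\end{abstract}

\maketitle

\section*{Introduction}

All rings in this paper are commutative with identity, and $R$ is always such a ring.

Belshoff~\cite{belshoff} showed that Ext and Tor of two Matlis reflexive modules over a noetherian local ring are again Matlis reflexive.\footnote{Terminology is reviewed in Section~\ref{sec1}.} Kubik, Leamer, and Sather-Wagstaff weakened the hypothesis on one of the modules in~\cite{klsw1}, and removed the local hypothesis in~\cite[Theorem~1]{klsw2}. They prove that if $R$ is noetherian, $M$ is mini-max, and $M'$ is Matlis reflexive, then $\Ext iM{M'}$, $\Ext i{M'}M$, and $\Tor iM{M'}$ are Matlis reflexive, and Matlis duality exchanges Ext and Tor. They also prove that $\Tor iAM$ is artinian when $A$ is.

Matlis reflexive modules over arbitrary rings are studied by Xue~\cite{xue} and Krause~\cite{krause}, and Faith and Herbera~\cite{fh} study endomorphism rings and tensor products of linearly compact modules. The recent papers~\cite{sadeqi,schenzel} concern noetherian rings. We know of no earlier extension of the theorem above, in positive degrees, beyond the noetherian case. Its proof depends on resolutions by finitely generated free modules and on the structure of injective modules, and neither tool is available in general.

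Our replacement for the mini-max condition is the following. A module is \emph{quotient finite-dimensional}, or \emph{q.f.d.}, if none of its subquotients is an infinite direct sum of non-zero modules. Over a noetherian ring these are exactly the mini-max modules. We call $R$ \emph{locally q.f.d.} if $R_\m$ is a q.f.d. $R_\m$-module for each maximal ideal $\m$. Noetherian rings, arithmetical rings (e.g., Pr\"ufer domains), and linearly compact rings all have this property. The next result is proved in~\ref{pf1a}, \ref{pf1b}, and~\ref{pf1c}.

\begin{intthm}\label{thm1}
Assume that $R$ is locally q.f.d. Let $A$, $M$, and $M'$ be $R$-modules such that $A$ is artinian, $M$ is q.f.d., and $M'$ is Matlis reflexive. Let $i\geq 0$.
\begin{enumerate}[\rm(a)]
\item The module $\Tor iAM$ is artinian.
\end{enumerate}
Assume in addition that $i\leq 1$, or that $R$ satisfies the descending chain condition on prime ideals, or that $R$ is arithmetical.
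\begin{enumerate}[\rm(a)]
\setcounter{enumi}{1}
\item The modules $\Ext iM{M'}$ and $\Tor iM{M'}$ are Matlis reflexive, and there is a natural isomorphism $\Ext iM{M'}^\vee\cong\Tor iM{M'^\vee}$.
\item If $M$ is Matlis reflexive, or if $R/\ann_R(M')$ has a resolution by finitely generated free $R$-modules, then $\Ext i{M'}M$ is Matlis reflexive, and there is a natural isomorphism $\Ext i{M'}M^\vee\cong\Tor i{M'}{M^\vee}$.
\end{enumerate}
\end{intthm}

A noetherian ring satisfies all the side conditions, so this recovers the results of~\cite{klsw2} quoted above, by a different proof. It also applies in all degrees to every linearly compact ring of finite Krull dimension. Example~\ref{exbass} shows that part~(c) needs a side condition, and that the remaining assertion of~\cite[Theorem~1]{klsw2}, on $\Ext iAM$ over a completion of $R$, does not carry over to this setting.

The linearly compact rings are the rings with a Morita duality. One would therefore expect Belshoff's theorem to hold over all of them, with no chain condition. This is false, and it fails in every degree that Theorem~\ref{thm1} leaves open. We prove the following in~\ref{pf2}.

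\begin{intthm}\label{thm2}
For each field $k$ there is a linearly compact local domain $D$ with residue field $k$, whose non-zero primes form a chain $\q_1\supsetneq\q_2\supsetneq\cdots$, with the following property. The module $D$ and the injective hull $E_D$ of $k$ are Matlis reflexive, but for each $i\geq 2$ neither $\Ext[D]i{E_D}D$ nor $\Tor[D]i{E_D}{E_D}$ is Matlis reflexive.
\end{intthm}

Over a locally q.f.d. ring, this kind of failure is the only one. Over an arbitrary ring there is just one more, which is visible on cyclic modules. This is the content of our last main result, proved in~\ref{pf3}; it has no hypothesis on $R$.

\begin{intthm}\label{thm3}
For each integer $n\geq 0$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Ext iM{M'}$ is Matlis reflexive for all $i\leq n$ and all Matlis reflexive $R$-modules $M$ and $M'$;
\item $\Tor iM{M'}$ is Matlis reflexive for all $i\leq n$ and all Matlis reflexive $R$-modules $M$ and $M'$;
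\item for all $i\leq n$, the module $\Tor iSS$ is Matlis reflexive for each linearly compact quotient ring $S$ of $R$, and $\Ext[D]i{E_D}D$ is Matlis reflexive for each linearly compact domain $D$ that is a quotient of $R$.
\end{enumerate}
When they hold, one has $\Ext iM{M'}^\vee\cong\Tor iM{M'^\vee}$ for all such $i$, $M$, and $M'$. If $R$ is locally q.f.d., then the condition on $S$ can be deleted from~{\rm(iii)}, and $M$ can be allowed to range over all q.f.d. modules.
\end{intthm}

Section~\ref{sec1} collects background material, and Section~\ref{sec2} develops the properties of q.f.d. modules that we need. Section~\ref{sec3} is the core of the paper: it analyzes the first degree in which $\Tor iM-$ fails to preserve q.f.d. modules. Theorems~\ref{thm1} and~\ref{thm3} are deduced in Section~\ref{sec4}, and Section~\ref{sec5} contains Theorem~\ref{thm2} and further examples.

As for notation, $M$ and $N$ (with decorations) are q.f.d. modules, while $L$ is usually arbitrary. The letter $S$ denotes a quotient ring of $R$, and $D$ denotes a domain.

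\section{Foundations}\label{sec1}

In this section we fix terminology and state the known results used later.

\begin{defn}
Let $E=E_R$ be the injective hull of $\coprod_\m R/\m$, where $\m$ runs through the maximal ideals of $R$, and set $(-)^\vee=\Hom-E$. An $R$-module $L$ is \emph{Matlis reflexive} if the biduality map $\delta_L\colon L\to L^{\vee\vee}$ is bijective. This is the definition of~\cite{krause}, and it agrees with that of~\cite{klsw2} when $R$ is noetherian. We write $L[s]$ and $L[\fa]$ for the submodules of $L$ annihilated by an element $s$ and by an ideal $\fa$.
\end{defn}

\begin{defn}
A module is \emph{linearly compact} if each family of cosets of submodules with the finite intersection property has non-empty intersection. It is \emph{mini-max} if it has a noetherian submodule with artinian quotient. A family of elements is \emph{irredundant} if no member lies in the submodule generated by the others. A \emph{Serre class} is a non-empty class of modules closed under submodules, quotients, and extensions. A ring is q.f.d. or linearly compact if it is so as a module over itself. It is \emph{arithmetical} if the ideals of each localization at a maximal ideal form a chain.
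\end{defn}

\begin{fact}\label{fqfd}
Let $L$ be an $R$-module.
\begin{enumerate}[\rm(a)]
\item If $y_1,y_2,\ldots$ is an irredundant sequence generating a submodule $Y$, then there are maximal ideals $\m_j$ and an epimorphism $Y\to\coprod_jR/\m_j$ sending $y_j$ to the $j$th standard generator. (Take $\m_j$ to contain the annihilator of $y_j$ modulo the other generators.) Also, a family is irredundant if its image under some homomorphism is. Hence $L$ is q.f.d. if and only if it contains no irredundant infinite sequence, if and only if each of its semisimple subquotients has finite length.
\item It follows that the q.f.d. modules form a Serre class containing the mini-max modules and the uniserial modules. It also follows that if $L$ is q.f.d., then $L_\p$ is q.f.d. over $R_\p$ for each prime $\p$. Over a noetherian ring, q.f.d. modules are mini-max; see~\cite{zoschinger} or~\cite[Section~5]{krause}.
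\item If $L$ is q.f.d. and each quotient of $L$ has essential socle, then each quotient is finitely cogenerated, so $L$ is artinian; see~\cite[Proposition~10.10]{af} or~\cite{shock}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fdual}
The module $E$ is an injective cogenerator, so $\delta_L$ is injective and $\ann_R(L)=\ann_R(L^\vee)$. Since $E[\fa]\cong E_{R/\fa}$, an $R/\fa$-module is Matlis reflexive over $R/\fa$ if and only if it is so over $R$. The Matlis reflexive modules and the linearly compact modules form Serre classes, and one has
\[
\text{Matlis reflexive}\implies\text{linearly compact}\implies\text{q.f.d.};
\]
see~\cite[Section~2]{krause} and~\cite{zelinsky}. In particular, $L$ is Matlis reflexive if and only if $L^\vee$ is. Adjointness gives $\Ext iL{L'^\vee}\cong\Tor iL{L'}^\vee$. So, if $M'$ is Matlis reflexive, then
\begin{equation}\label{eqadj}
\Ext iL{M'}\cong\Tor iL{M'^\vee}^\vee.
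\end{equation}
Thus $\Ext iL{M'}$ is Matlis reflexive if and only if $\Tor iL{M'^\vee}$ is, and in that case dualizing gives a natural isomorphism $\Ext iL{M'}^\vee\cong\Tor iL{M'^\vee}$.
\end{fact}

\begin{fact}[\'Anh~\cite{anh}, M\"uller~\cite{muller}]\label{fanh}
Let $S$ be a linearly compact ring. Then $S$ is a finite product of local rings, the module $E_S$ is linearly compact, the natural map $S\to\Hom[S]{E_S}{E_S}$ is bijective, and an $S$-module is Matlis reflexive if and only if it is linearly compact. Consequently $(E_S/L)^\vee\cong\ann_S(L)$ for $L\subseteq E_S$, so $E_S$ has no faithful proper submodule. All this applies to artinian rings.
\end{fact}

\begin{fact}\label{fss}
Given a quotient ring $S$ of $R$, an $R$-module $L$, and an $S$-module $L'$, there are first quadrant change-of-rings spectral sequences (see, e.g.,~\cite{rotman})
\begin{align*}
\Tor[S]p{\Tor qLS}{L'}&\implies\Tor{p+q}L{L'},\\
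\Ext[S]p{L'}{\Ext qSL}&\implies\Ext{p+q}{L'}L.
\end{align*}
\end{fact}

\section{Quotient Finite-Dimensional Modules}\label{sec2}

This section contains the module theory behind our proofs. The first three lemmas are variations on the arguments of Shock~\cite{shock} and Camillo~\cite{camillo}; compare also~\cite{zoschinger} and~\cite[Section~5]{krause}. Directed families are understood to be non-empty.

\begin{lem}\label{lbutter}
Let $M$ be a q.f.d. module. Let $\mathcal U$ be an upward directed family of submodules, and let $\mathcal V$ be a downward directed family of submodules. Then there are $U\in\mathcal U$ and $V\in\mathcal V$ such that $U'\cap V\subseteq U+V'$ for all $U'\in\mathcal U$ and $V'\in\mathcal V$.
\end{lem}

\begin{proof}
Otherwise we can recursively choose $U_1\subseteq U_2\subseteq\cdots$ in $\mathcal U$ and $V_1\supseteq V_2\supseteq\cdots$ in $\mathcal V$, with elements $x_j\in(U_{j+1}\cap V_j)\ssm(U_j+V_{j+1})$. We have $x_l\in U_j$ for $l<j$ and $x_l\in V_{j+1}$ for $l>j$. So the sequence $(x_j)$ is irredundant, a contradiction.
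\end{proof}

\begin{lem}\label{ldcc}
Let $\mathcal V$ be a downward directed family of submodules of a q.f.d. module $M$. Then there are $V\in\mathcal V$ and a finitely generated submodule $F\subseteq M$ such that $V\subseteq F+V'$ for all $V'\in\mathcal V$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lbutter} with $\mathcal U$ the family of finitely generated submodules.
\end{proof}

\begin{lem}\label{lrefl}
Each q.f.d. module $M$ has submodules $V\subseteq F$ such that $F$ is finitely generated and $M/V$ embeds in $E^r$ for some integer $r$. In particular, over a linearly compact ring the conditions q.f.d., linearly compact, and Matlis reflexive are equivalent.
\end{lem}

\begin{proof}
Apply Lemma~\ref{ldcc} to the family of kernels of maps $M\to E^r$ with $r\geq 0$. If $x\notin F$, then some such kernel $V'$ contains $F$ but not $x$, so $x\notin V$. Thus $V\subseteq F$. Over a linearly compact ring, $F$ and $E^r$ are Matlis reflexive by Fact~\ref{fanh}, hence so is $M$.
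\end{proof}

\begin{lem}\label{ltensor}
Let $M$ and $N$ be q.f.d. modules such that $N$ is the union of a chain $Rz_1\subseteq Rz_2\subseteq\cdots$ of cyclic submodules. Then $M\otimes_RN$ is q.f.d.
\end{lem}

\begin{proof}
Suppose that $w_1,w_2,\ldots$ is irredundant in $M\otimes_RN$. After passing to a subsequence of $(z_j)$, we can write $w_j=x_j\otimes z_j$. Lemma~\ref{ldcc}, applied to the submodules $\sum_{l\geq j}Rx_l$, provides a finitely generated $F\subseteq M$ with $x_j\in F+\sum_{l>j}Rx_l$ for $j\gg0$. The image $G$ of $F\otimes_RN$ in $M\otimes_RN$ is q.f.d. Since $x_l\otimes z_j\in Rw_l$ for $l>j$, we have $w_j\in G+\sum_{l>j}Rw_l$ for $j\gg0$.

Set $Y=\sum_jRw_j$, and consider the map $Y\to\coprod_jR/\m_j$ of Fact~\ref{fqfd}(a). For each $j\gg 0$, the image of $G\cap Y$ contains an element with non-zero $j$th coordinate. But this image is q.f.d. and semisimple, so it is finitely generated, a contradiction.
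\end{proof}

\begin{defn}
Let $\catc$ be a Serre class. A module is \emph{$\catc$-minimal} if it is not in $\catc$ but all its proper submodules are.
\end{defn}

\begin{lem}\label{lmin}
Let $\catc$ be a Serre class of $R$-modules.
\begin{enumerate}[\rm(a)]
\item If $M$ is q.f.d. and not in $\catc$, and its cyclic submodules are in $\catc$, then $M$ has a $\catc$-minimal subquotient.
\item If $N$ is $\catc$-minimal, then $\p=\ann_R(N)$ is prime and $sN=N$ for all $s\notin\p$. Each non-zero quotient of $N$ is $\catc$-minimal with annihilator $\p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose not. Set $M_0=M$ and $F_0=0$. Assume given submodules $M_j\notin\catc$ and $F_j$, with $F_j$ finitely generated and hence in $\catc$. Then $M_j/(M_j\cap F_j)$ is not in $\catc$ and is not $\catc$-minimal. So there is a submodule $M_{j+1}\notin\catc$ with $M_j\cap F_j\subseteq M_{j+1}\subsetneq M_j$. Choose $x_j\in M_j\ssm M_{j+1}$, and set $F_{j+1}=F_j+Rx_j$. We have $x_j\notin F_j+M_{j+1}$, whereas the earlier $x_l$ are in $F_j$ and the later ones are in $M_{j+1}$. So $(x_j)$ is irredundant, a contradiction.

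(b) For $s\in R$, the modules $N[s]$ and $sN$ cannot both be in $\catc$. Hence $sN=0$ or $sN=N$. The remaining assertions follow directly.
\end{proof}

The next lemma produces a ring that is a chain ring up to an idempotent ideal, in the spirit of almost ring theory~\cite{gr}.

\begin{lem}\label{lchain}
Assume that $R$ is q.f.d. Let $\catc$ be a Serre class such that $R\notin\catc$ and
\begin{equation}\label{equ}
\text{a q.f.d. module is in $\catc$ whenever all its cyclic submodules are.}
\end{equation}
Then $R$ has a quotient ring $S\notin\catc$ with one of the following properties.
\begin{enumerate}[\rm(1)]
\item One has $S/Sa\in\catc$ for each non-zero $a\in S$.
\item There is an ideal $\fe=\fe^2$ of $S$ such that $S/\fe\in\catc$, and for all $a,b\in S$ one has $\fe a\subseteq Sb$ or $\fe b\subseteq Sa$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a module \emph{$\catc$-uniserial} if, for all submodules $L_1$ and $L_2$, one of $L_1/(L_1\cap L_2)$ and $L_2/(L_1\cap L_2)$ is in $\catc$. This property passes to subquotients.

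Claim: $R$ has a $\catc$-uniserial subquotient that is not in $\catc$. Suppose not. Starting from $\fb_0=0$ and $\fc_0=R$, we can recursively choose ideals $\fb_j$ and $\fc_j$, both lying between $\fb_{j-1}\cap\fc_{j-1}$ and $\fc_{j-1}$, such that neither $\fb_j/(\fb_j\cap\fc_j)$ nor $\fc_j/(\fb_j\cap\fc_j)$ is in $\catc$. For $j\geq 1$ choose $x_j\in\fb_j\ssm\fc_j$. Given a relation $\sum_lr_lx_l=0$, induction on $j$ shows that $r_jx_j\in\fb_j\cap\fc_j$. Indeed, the terms with $l<j$ lie in $\fb_{j-1}\cap\fc_{j-1}\subseteq\fc_j$, and those with $l>j$ lie in $\fc_j$. Thus no $r_j$ equals $1$, so $(x_j)$ is irredundant. This contradiction proves the claim.

By~\eqref{equ}, some quotient ring $C\notin\catc$ of $R$ is $\catc$-uniserial. Set
\[
\fb=\{a\in C\mid C/Ca\notin\catc\}.
\]
The relation ``$(Ca+Cb)/Cb\in\catc$'' is a total preorder on $C$. If $\fa$ is generated by finitely many elements of $\fb$, and $b$ is a largest one of these, then $\fa/Cb\in\catc$, so $C/\fa\notin\catc$. In particular, $\fb$ is an ideal. If $C/\fb\notin\catc$, then $S=C/\fb$ satisfies~(1).

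Assume that $C/\fb\in\catc$. The ideals $\fc\subseteq\fb$ with $C/\fc\in\catc$ form a downward directed family. Lemma~\ref{ldcc} provides one of them, $\fc_0$, and a finitely generated ideal $\fa\subseteq\fb$ such that $\fc_0\subseteq\fa+\fc$ for every $\fc$ in the family. Set $S=C/\fa\notin\catc$ and $\fe=\fc_0S$. Then $\fe$ is the smallest ideal of $S$ such that $S/\fe\in\catc$. Condition~\eqref{equ} gives $\fe/\fe^2\in\catc$, so $\fe=\fe^2$. Finally, if $a,b\in S$ and the module $(Sa+Sb)/Sb\cong S/(Sb:a)$ is in $\catc$, then $\fe a\subseteq Sb$. As $S$ is $\catc$-uniserial, (2) holds.
\end{proof}

\section{Properties of $\Tor iM-$}\label{sec3}

Here we show that $\Tor iM-$ can fail to preserve q.f.d. modules only in a very specific way; see Theorem~\ref{tfail}.

\begin{para}[Setup]\label{setup}
Through Theorem~\ref{tfail}, assume that $R$ is q.f.d. Fix a q.f.d. module $M$ and an integer $n\geq 0$ such that $\Tor jMN$ is q.f.d. for all $j<n$ and all q.f.d. modules $N$. Call a q.f.d. module $N$ \emph{good} if $\Tor nMN$ is q.f.d.

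The long exact sequence shows that the good modules are closed under extensions and quotients. Since $R$ is good, every finitely generated module is good. Let $\catc$ be the class of q.f.d. modules all of whose submodules are good. It is a Serre class.
\end{para}

\begin{lem}\label{lexist}
If some q.f.d. module is not good, then there is a $\catc$-minimal q.f.d. module.
\end{lem}

\begin{proof}
Suppose that there is none. By Lemma~\ref{lmin}(a), condition~\eqref{equ} holds. If $R$ were in $\catc$, then~\eqref{equ} would make every q.f.d. module good. So $R\notin\catc$, and Lemma~\ref{lchain} provides a quotient ring $S\notin\catc$. We obtain a contradiction by proving that every ideal $N$ of $S$ is good.

In case~(1) of that lemma, take $a\in N$ non-zero. Then $Sa$ is good and $N/Sa\in\catc$, so $N$ is good.

Consider case~(2). Condition~\eqref{equ} gives $N/\fe N\in\catc$, so we may replace $N$ by $\fe N$ and assume that $N=\fe N$. Since $\fe=\fe^2$, the relation ``$\fe a\subseteq Sb$'' is a total preorder on $S$, and it implies that $\fe a\subseteq\fe b$. It follows that each finite subset of $N=\fe N$ is contained in $\fe z$ for some $z\in N$.

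Suppose that $\Tor nMN$ contains an irredundant infinite sequence. As Tor commutes with direct limits, there are $y_1,y_2,\ldots\in N$ such that this sequence lifts to $\Tor nM{N'}$ for each submodule $N'$ containing all the $y_j$. No such $N'$ is good. Choose $z_1,z_2,\ldots\in N$ with $y_j,z_j\in\fe z_{j+1}$, say $z_j=b_jz_{j+1}$ with $b_j\in\fe$. Then $N'=\bigcup_jSz_j$ is not good, and $\fe N'=N'\neq0$. Let $F$ be the direct limit of the system
\[
S\xrightarrow{b_1}S\xrightarrow{b_2}S\xrightarrow{b_3}\cdots.
\]
It is a flat $S$-module with $F=\fe F$, it is an ascending union of cyclic submodules, and there is an exact sequence $0\to K\to F\to N'\to0$.

We claim that $F$ is q.f.d. Choose $u\in F$ with $\fe u\not\subseteq K$. Each $y\in K$ lies in a cyclic submodule of $F$ that also contains $u$, so $\fe y\subseteq Su$ or $\fe u\subseteq Sy$. The second option is excluded. Thus $\fe K\subseteq Su$, and $\fe K$ is q.f.d. Flatness gives $\fe\otimes_SF\cong\fe F=F$, and therefore $F/\fe K\cong\fe\otimes_SN'$. This module is q.f.d. by Lemma~\ref{ltensor}, which proves the claim.

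Since $S$ is good, Lemma~\ref{ltensor} now shows that $\Tor nMF\cong\Tor nMS\otimes_SF$ is q.f.d. So $F$ is good, hence so is its quotient $N'$. This is the desired contradiction.
\end{proof}

The next proof controls a torsion module by means of its submodules $X[s]$. This idea goes back to Melkersson's criterion for artinianness~\cite{melkersson}.

\begin{lem}\label{lsupp}
Let $N$ be a $\catc$-minimal q.f.d. module, and set $\p=\ann_R(N)$. Then $N$ is not good, one has $\ann_R(M)\subseteq\p$ and $\supp_R(N)\subseteq\supp_R(M)$, and $\supp_R(N)$ has no minimal element.
\end{lem}

\begin{proof}
The proper submodules of $N$ are good and $N\notin\catc$, so $X=\Tor nMN$ is not q.f.d. For $s\notin\p$, Lemma~\ref{lmin}(b) gives an exact sequence $0\to N[s]\to N\xrightarrow sN\to0$. Hence
\begin{equation}\label{eqxs}
\text{for $s\notin\p$, the module $X[s]$ is the image of $\Tor nM{N[s]}$, and is q.f.d.}
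\end{equation}
In particular, no $s\notin\p$ annihilates $X$, so $\ann_R(M)\subseteq\p$.

Let $\q\in\supp_R(N)$. Each $s\notin\q$ acts surjectively on $N$, so $N_\q$ is a non-zero quotient of $N$. It is therefore $\catc$-minimal and not good, and this forces $M_\q\neq0$.

Suppose now that $\q$ is minimal in $\supp_R(N)$. Replace $N$ by $N_\q$. Then $N$ and $X$ are $R_\q$-modules, and each element of $\q$ acts locally nilpotently on both. We show that $X$ is q.f.d., which is a contradiction.

Case 1: there are $x\in N$ and $\epsilon_1,\epsilon_2,\ldots\in\q$ such that each product $c_l=\epsilon_1\cdots\epsilon_l$ satisfies $c_lx\neq0$. Then $c_l\notin\p$, and $N'=\bigcup_lN[c_l]$ is a proper submodule of $N$, hence good. By~\eqref{eqxs}, the submodule $X'=\bigcup_lX[c_l]$ lies in the image of $\Tor nM{N'}$, so it is q.f.d.

Let $Y$ be any submodule of $X$. Apply Lemma~\ref{lbutter} to $X'$, with the families $\{Y[c_l]\mid l\geq1\}$ and $\{X'\cap sY\mid s\notin\p\}$. It yields an index $l$ and an element $s\notin\p$ such that
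\[
Y[c_{l+1}]\cap sY\subseteq Y[c_l]+s'Y\qquad\text{for all $s'\notin\p$.}
\]
Set $\epsilon=\epsilon_{l+1}$ and $Z=c_lsY$. If $z=c_lsy\in Z[\epsilon]$ with $y\in Y$, then $sy\in Y[c_{l+1}]\cap sY$, so $z\in c_ls'Y$ for all $s'\notin\p$. Taking $s'=\epsilon^ms$, we find that $Z[\epsilon]\subseteq\epsilon^mZ$ for all $m$.

By induction on $m$, this implies that $Z[\epsilon^m]\subseteq\epsilon Z$. Indeed, if $\epsilon^{m+1}z=0$, then $\epsilon^mz=\epsilon^{m+1}z'$ for some $z'\in Z$, and $z-\epsilon z'\in Z[\epsilon^m]$. As $\epsilon$ acts locally nilpotently, we get $Z=\epsilon Z$, that is, $Y=\epsilon Y+Y[c_ls]$. Thus $Y/\q Y$ is a quotient of $Y[c_ls]$, and it is q.f.d. by~\eqref{eqxs}.

If $Y$ were generated by an irredundant infinite sequence, it would map onto $\coprod_jR/\m_j$. Local nilpotence gives $\q\subseteq\m_j$ for all $j$, so $Y/\q Y$ would not be q.f.d. Hence $X$ is q.f.d.

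Case 2: there are no such elements. Set $T=R_\q$. Given $x\in N$ outside a $T$-submodule $N'$, some multiple of $x$ is non-zero in $N/N'$ and annihilated by $\q$; otherwise we could choose $\epsilon_1,\epsilon_2,\ldots$ as in Case~1. So $N$ is artinian over $T$ by Fact~\ref{fqfd}(c). Replacing $N$ by a non-zero quotient, we may assume that $N\subseteq E_T$.

Write $N$ as the directed union of its $T$-submodules $N_\lambda$ of finite length, and set $\fa_\lambda=\ann_T(N_\lambda)$. Each ring $T/\fa_\lambda$ is artinian, so $N_\lambda=E_T[\fa_\lambda]$ by Fact~\ref{fanh}. Each element of $X$ is annihilated by some $\fa_\lambda$, so the socle of $X$ over $T$ is essential. This socle has finite length. Indeed, if $\q\neq\p$, then it lies in $X[s]$ for $s\in\q\ssm\p$. If $\q=\p$, then $N\cong(R/\p)_\p$, and $X\cong\Tor nM{R/\p}_\p$ is q.f.d. over $T$ because $R/\p$ is good.

Thus $X$ embeds in $E_T^r$ for some integer $r$. Its image lies in $\bigcup_\lambda E_T[\fa_\lambda]^r=N^r$. So $X$ is q.f.d. over $R$.
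\end{proof}

Lemmas~\ref{lmin}(b), \ref{lexist}, and~\ref{lsupp} combine to give the main result of this section.

\begin{thm}\label{tfail}
In the setting of~\ref{setup}, assume that some q.f.d. module is not good. Then there is a non-zero q.f.d. module $N$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The ideal $\p=\ann_R(N)$ is a prime containing $\ann_R(M)$.
\item Each non-zero quotient of $N$ has annihilator $\p$ and is not good.
\item The set $\supp_R(N)$ is contained in $\supp_R(M)$ and has no minimal element.
\end{enumerate}
\end{thm}

The following consequence extends the fact, proved in~\cite{klsw2}, that Tor of two mini-max modules over a noetherian ring is mini-max.

\begin{cor}\label{cdcc}
Assume that $R$ is q.f.d. Let $M$ and $N$ be q.f.d. modules such that $\supp_R(M)$ satisfies the descending chain condition. Then $\Tor iMN$ is q.f.d. for all $i\geq0$.
\end{cor}

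\begin{proof}
Use induction on $i$ and Theorem~\ref{tfail}(c).
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm1}(a)]\label{pf1a}
By~\cite[Proposition~1.4]{sharp}, the module $A$ is a finite direct sum of modules $A_\m$, where $\m$ is maximal and each element of $A_\m$ is annihilated by a power of $\m$. The $R_\m$-module $\Tor i{A_\m}M\cong\Tor[R_\m]i{A_\m}{M_\m}$ is q.f.d. by Corollary~\ref{cdcc}. Each of its elements is annihilated by a power of $\m$, so it is q.f.d. over $R$ and its quotients have essential socles. Now apply Fact~\ref{fqfd}(c). \qed
\end{para}

\section{Matlis Reflexivity of Ext and Tor}\label{sec4}

In this section we finish the proof of Theorem~\ref{thm1} and prove Theorem~\ref{thm3}. We use Lemma~\ref{lrefl} without further mention.

\begin{defn}
Let $D$ be a linearly compact domain; it is local by Fact~\ref{fanh}. Set
\[
\tau(D)=\inf\{i\geq0\mid\text{$\Tor[D]i{E_D}{E_D}$ is not q.f.d.}\},
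\]
where $\inf\emptyset=\infty$. By~\eqref{eqadj}, this is also the least $i$ such that $\Ext[D]i{E_D}D$ is not Matlis reflexive.
\end{defn}

\begin{lem}\label{ltau}
Each linearly compact domain $D$ satisfies $\tau(D)\geq2$. If $D$ satisfies the descending chain condition on primes or is a valuation domain, then $\tau(D)=\infty$.
\end{lem}

\begin{proof}
We may assume that $D$ is not a field. Let $Q$ be its field of fractions, and set $E=E_D$. Then $E$ is torsion and divisible, so $E\otimes_DE=0$. Next we treat $\Tor[D]1EE$.

Assume first that $Q$ is linearly compact over $D$. There is an exact sequence $0\to K\to Q^\vee\to E\to0$ in which $Q^\vee$ is a q.f.d. module and a $Q$-vector space. So $\Tor[D]1EE$ embeds in $E\otimes_DK$. Also, $K$ contains a free module $D^r$ of finite rank with torsion quotient. As $E$ is divisible, $E\otimes_DK$ is a quotient of $E^r$, hence q.f.d.

Assume next that $Q$ is not linearly compact. We show that the module
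\[
\Tor[D]1EE^\vee\cong\Ext[D]1ED\cong\Hom[D]E{Q/D}
\]
is zero. Suppose that a map $E\to Q/D$ has image $J/D\neq0$. Then $J$ is linearly compact, and $J=sJ+D$ for all non-zero $s\in D$. Fix $x\in J\ssm D$. The coset $x+D$ and the submodules $sJ$ have the finite intersection property, so they have a common element $y$. Then $y\neq0$ and $Q=Qy\subseteq J$, a contradiction.

Thus $\tau(D)\geq2$. Over a valuation domain, Tor vanishes in degrees at least $2$. The remaining assertion follows from Corollary~\ref{cdcc}.
\end{proof}

\begin{thm}\label{tmain}
Assume that $R$ is locally q.f.d. Let $\fa$ be an ideal such that $R/\fa$ is linearly compact, and let $n\geq0$ be such that $\tau(R/\p)>n$ for all primes $\p\supseteq\fa$. If $M$ and $M'$ are q.f.d. modules with $\fa M'=0$, then $\Tor i{M'}M$ is Matlis reflexive for all $i\leq n$.
\end{thm}

\begin{proof}
We argue by induction on $n$, for all pairs $(R,\fa)$ at once. Since $\Tor n{M'}M$ is an $R/\fa$-module, it suffices to prove that it is q.f.d. The ring $R/\fa$ is a finite product of local rings. So we may localize at one of the finitely many maximal ideals containing $\fa$, and assume that $R$ is q.f.d. By induction, Setup~\ref{setup} applies with $M'$ as the fixed module.

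Claim: if $\Tor n{M'}-$ does not preserve q.f.d. modules, then there is a prime $\p\supseteq\fa$ such that, with $D=R/\p$, the module $\Tor[D]n{M'/\p M'}{E_D}$ is not q.f.d.

Take $N$ and $\p$ from Theorem~\ref{tfail}. The image of a non-zero map $N\to E_D$ is faithful over $D$, so it equals $E_D$ by Fact~\ref{fanh}. Hence $\Tor n{M'}{E_D}$ is not q.f.d. Consider the spectral sequence
\[
\Tor[D]p{\Tor q{M'}D}{E_D}\implies\Tor{p+q}{M'}{E_D}.
\]
The modules $\Tor q{M'}D$ are q.f.d. for $q\leq n$, because cyclic modules are good. By the induction hypothesis for the pair $(D,0)$, the terms with $p+q=n$ and $p<n$ are q.f.d. So the term with $(p,q)=(n,0)$ is not, and the claim follows.

Suppose that $\Tor n{M'}M$ is not q.f.d., and take $D$ from the claim. Then $\Tor[D]n{E_D}-$ does not preserve q.f.d. modules. Apply the claim again, with $(D,0,E_D)$ in place of $(R,\fa,M')$. It provides a prime $\p'$ of $D$ such that
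\[
\Tor[D/\p']n{E_D/\p'E_D}{E_{D/\p'}}
\]
is not q.f.d. Since $E_D$ is divisible, we must have $\p'=0$. Thus $\tau(D)\leq n$, contrary to our hypothesis.
\end{proof}

The next lemma is known for noetherian rings~\cite{beg}, and under weaker finiteness hypotheses~\cite{xue}.

\begin{lem}\label{lann}
If $M$ is Matlis reflexive, then $R/\ann_R(M)$ is linearly compact.
\end{lem}

\begin{proof}
Take $V\subseteq F\subseteq M$ as in Lemma~\ref{lrefl}, and set $L=M/V$. There are $\phi_1,\ldots,\phi_r\in L^\vee$ whose kernels intersect in $0$. Since $L\cong L^{\vee\vee}$, the module $L^\vee/\sum_jR\phi_j$ has zero Matlis dual, so $L^\vee$ is finitely generated. Set
\[
\fa=\ann_R(F)\cap\ann_R(L)=\ann_R(F\oplus L^\vee).
\]
The ring $S=R/\fa$ embeds in a finite direct sum of copies of $F\oplus L^\vee$, so it is linearly compact. Multiplication by an element of $\fa$ induces a map $L\to V$, and this embeds $\fa/\ann_R(M)$ in $\Hom[S]LV\cong(L\otimes_SV^\vee)^\vee$. The last module is Matlis reflexive by Lemma~\ref{ltau} and Theorem~\ref{tmain}, applied to the pair $(S,0)$. Hence $R/\ann_R(M)$ is an extension of two linearly compact modules.
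\end{proof}

\begin{para}[Proof of Theorem~\ref{thm1}(b)]\label{pf1b}
Set $\fa=\ann_R(M')=\ann_R(M'^\vee)$. The ring $R/\fa$ is linearly compact by Lemma~\ref{lann}. A local arithmetical domain is a valuation domain, so Lemma~\ref{ltau} shows that $\tau(R/\p)>i$ for all primes $\p\supseteq\fa$. By Theorem~\ref{tmain}, the modules $\Tor iM{M'}$ and $\Tor iM{M'^\vee}$ are Matlis reflexive. Fact~\ref{fdual} gives the rest. \qed
\end{para}

\begin{para}[Proof of Theorem~\ref{thm1}(c)]\label{pf1c}
If $M$ is Matlis reflexive, apply part~(b) with $M$ and $M'$ interchanged. So assume that $S=R/\ann_R(M')$ has a resolution by finitely generated free $R$-modules. Each $\Ext qSM$ is a subquotient of a finite direct sum of copies of $M$. It is thus a q.f.d. $S$-module, hence Matlis reflexive by Lemma~\ref{lann}. Part~(b), applied to the ring $S$, shows that $\Ext[S]p{M'}{\Ext qSM}$ is Matlis reflexive for $p\leq i$. By Fact~\ref{fss}, so is $\Ext i{M'}M$.

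The resolution also identifies the map $\Ext qS{\delta_M}$ with the biduality map of $\Ext qSM$, which is bijective. Thus $\Ext qS{\coker\delta_M}=0$ for all $q$. Fact~\ref{fss} then gives $\Ext q{M'}{\coker\delta_M}=0$ for all $q$, so
\[
\Ext i{M'}M\cong\Ext i{M'}{M^{\vee\vee}}\cong\Tor i{M'}{M^\vee}^\vee.
\]
It follows that $\Tor i{M'}{M^\vee}$ is Matlis reflexive, and dualizing the display yields the desired isomorphism. \qed
\end{para}

\begin{para}[Proof of Theorem~\ref{thm3}]\label{pf3}
Fact~\ref{fdual} gives the equivalence of (i) and (ii), as well as the duality isomorphism. Note that the condition on $D$ in~(iii) says that $\tau(D)>n$.

(ii)$\implies$(iii) The condition on $S$ is a special case of~(ii). Let $D$ be a linearly compact domain that is a quotient of $R$. We show by induction on $i\leq n$ that $\Tor[D]iMN$ is Matlis reflexive for all Matlis reflexive $D$-modules $M$ and $N$. Consider the spectral sequence
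\[
E^2_{p,q}=\Tor[D]p{\Tor qMD}N\implies\Tor{p+q}MN,
\]
in which $E^2_{i,0}=\Tor[D]iMN$. The submodule $E^\infty_{i,0}$ of $E^2_{i,0}$ is a quotient of $\Tor iMN$. The quotient $E^2_{i,0}/E^\infty_{i,0}$ has a finite filtration by subquotients of the modules $E^2_{i-r,r-1}$ with $2\leq r\leq i$. All these modules are Matlis reflexive, by~(ii) and induction. So $E^2_{i,0}$ is Matlis reflexive, and $\tau(D)>n$.

(iii)$\implies$(ii) The ring $S=R/\ann_R(M\oplus M')$ is linearly compact by Lemma~\ref{lann}. Theorem~\ref{tmain}, applied to $(S,0)$, shows that Tor over $S$ preserves Matlis reflexive modules in degrees at most $n$. The spectral sequence
\[
\Tor[S]p{\Tor qSS}M\implies\Tor{p+q}SM
\]
therefore shows that $\Tor qMS$ is Matlis reflexive for $q\leq n$. The spectral sequence
\[
\Tor[S]p{\Tor qMS}{M'}\implies\Tor{p+q}M{M'}
\]
now gives~(ii).

Finally, assume that $R$ is locally q.f.d. and that the condition on $D$ holds. Lemma~\ref{lann} and Theorem~\ref{tmain} then give~(ii) for all q.f.d. modules $M$. Condition~(i) and the duality isomorphism follow for such $M$ by Fact~\ref{fdual}. \qed
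\end{para}

\section{Examples}\label{sec5}

This section is mainly devoted to Theorem~\ref{thm2}. Pullbacks of iterated power series rings are a standard source of non-noetherian linearly compact rings; compare~\cite{vamos}. We use an infinite tower with a cusp at every level.

\begin{para}[Construction]\label{constr}
Set $K_0=D_0=k$. For $j\geq1$, let $t_j$ be an indeterminate and set
\[
W_j=K_{j-1}[[t_j]],\qquad K_j=K_{j-1}((t_j)),\qquad D_j=D_{j-1}+t_j^2W_j.
\]
Then $D_j$ is a domain with field of fractions $K_j$. Taking constant terms gives a surjection $D_j\to D_{j-1}$ that is split by the inclusion. Set $D=\varprojlim D_j$. This is a domain containing each $D_j$ as a subring. Let $\q_j$ be the kernel of $D\to D_{j-1}$. It is prime, and $\q_j/\q_{j+1}\cong t_j^2W_j$.

Let $x\in D\ssm\q_j$. For $l\geq j$, the element $x$ acts on $\q_l/\q_{l+1}$ through a power series with non-zero constant term, that is, through a unit of $W_l$. Since $\q_j=\varprojlim_l\q_j/\q_l$, we conclude that
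\begin{equation}\label{eqdiv}
\text{each $x\in D\ssm\q_j$ acts bijectively on $\q_j$; in particular, $\q_j\subseteq xD$.}
\end{equation}
So each ideal of $D$ contains $\q_j$ or is contained in it. Hence $D$ is local with maximal ideal $\q_1$ and residue field $k$. A non-zero ideal of $D_j$ contains $t_j^mW_j$ for some $m$, so a non-zero prime of $D_j$ contains $t_j^2W_j$. It follows that the $\q_j$ are the only non-zero primes of $D$.
\end{para}

\begin{lem}\label{lcomplete}
Let $L$ be a module with submodules $L_1\supseteq L_2\supseteq\cdots$ such that the map $L\to\varprojlim L/L_m$ is bijective and each $L/L_m$ is linearly compact. Assume that, for each $m$, every submodule of $L$ is contained in $L_m$ or contains $L_{m+1}$. Then $L$ is linearly compact.
\end{lem}

\begin{proof}
Let $\{x_\alpha+U_\alpha\}$ be a family of cosets with the finite intersection property. If some $L_m$ is contained in every $U_\alpha$, then we find a common element by working in $L/L_m$. Otherwise, for each $m$ there is an index $\alpha(m)$ with $U_{\alpha(m)}\subseteq L_m$. By completeness, there is an $x\in L$ with $x-x_{\alpha(m)}\in L_m$ for all $m$. Then $x\in x_\alpha+U_\alpha+L_m$ for all $\alpha$ and $m$. Each $U_\alpha$ is zero or contains some $L_m$, so $x\in x_\alpha+U_\alpha$.
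\end{proof}

\begin{lem}\label{llc}
The domain $D$ of~\ref{constr} is linearly compact.
\end{lem}

\begin{proof}
We first show, by induction on $j$, that $K_j$ is a linearly compact $D_j$-module. The case $j=0$ is trivial. For $j\geq1$, the module $W_j/t_j^mW_j$ has a finite filtration with factors $K_{j-1}$, so it is linearly compact. A $D_j$-submodule of $K_j$ that contains a series of order $r$ contains $t_j^{r+2}W_j$. Hence $W_j$ is linearly compact, by Lemma~\ref{lcomplete} with $L_m=t_j^mW_j$. The same observation shows that each proper submodule of $K_j$ lies in some $t_j^{-r}W_j\cong W_j$. A module whose proper submodules are all linearly compact is linearly compact, so the induction is complete.

In particular, each $D/\q_j\cong D_{j-1}$ is linearly compact. Now apply Lemma~\ref{lcomplete} with $L_m=\q_m$, using~\eqref{eqdiv}.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm2}]\label{pf2}
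Let $D$ be as in~\ref{constr}, and set $E=E_D$. The modules $D$ and $E$ are Matlis reflexive by Lemma~\ref{llc} and Fact~\ref{fanh}. Fix $i\geq2$, and set $X=\Tor[D]iEE$. By~\eqref{eqadj}, it suffices to prove that $X$ is not q.f.d.

For the first three steps, fix $j\geq2$ and abbreviate $\q=\q_j$, $K=K_{j-1}$, $W=W_j$, $t=t_j$, and $a=t^2$. Set $B=D_\q$. By~\eqref{eqdiv}, we have $B=K\oplus\q$. The noetherian local ring $C=K+t^2W=K[[t^2,t^3]]$ is a subring of $B$ that maps isomorphically onto $B/\q_{j+1}$. As $a$ acts bijectively on $\q_{j+1}$, the module $P=B_a/\q$ is isomorphic to $K((t))/t^2W$.

Step 1: the module $\Tor[B]iPP$ is non-zero and annihilated by $a$. If $L$ is $P$ or $K$, then $L_a=0$. The exact sequences $0\to\q\to B_a\to P\to0$ and $0\to\q\to B\to K\to0$ then give
\[
\Tor[B]iPL\cong\Tor[B]{i-1}\q L\cong\Tor[B]iKL.
\]
Using this for both choices of $L$, we get $\Tor[B]iPP\cong\Tor[B]iKK$, which is annihilated by $a$. The retraction $C\to B\to C$ shows that $\Tor[C]iKK$ embeds in $\Tor[B]iKK$, and $\Tor[C]iKK\neq0$ because $C$ is not regular.

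Step 2: there is an exact sequence of $B$-modules
\begin{equation}\label{eqgamma}
0\to\Gamma\to E_\q\to E'\to0
\end{equation}
such that $\Gamma$ is a non-zero direct sum of copies of $P$, and $a$ acts bijectively on $E'$. For $l\geq2$, the module $E[\q_l]\cong E_{D_{l-1}}$ is torsion over $D_{l-1}$. Conversely, an element of $E$ annihilated by some $s\notin\q_l$ lies in $E[\q_l]$, by~\eqref{eqdiv}. As $E$ is divisible, its localization at $\q_l$ is therefore $E/E[\q_l]$. So~\eqref{eqgamma} is exact with $E'=E_{\q_{j+1}}$ and
\[
\Gamma=E[\q_{j+1}]/E[\q_j]\cong\Hom[D]{t^2W}E.
\]
Thus $\Gamma$ is a non-zero $W$-module, on which $B$ acts through $B\to C\subseteq W$. It is torsion because $E[\q_{j+1}]$ is torsion over $D_j$, and it is $t$-divisible because $E$ is injective. Since $W$ is a discrete valuation ring, $\Gamma$ is a direct sum of copies of $K((t))/W\cong P$.

Step 3: one has $X_\q\neq aX_\q$. Since $\Gamma$ is $a$-torsion and $a$ acts bijectively on $E'$, all the modules $\Tor[B]l\Gamma{E'}$ vanish. So $Y=\Tor[B]i\Gamma{E_\q}\cong\Tor[B]i\Gamma\Gamma$ is non-zero and annihilated by $a$, by Step~1. From~\eqref{eqgamma} we obtain an exact sequence
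\[
\Tor[B]{i+1}{E'}{E_\q}\to Y\to X_\q\to\Tor[B]i{E'}{E_\q}.
\]
The element $a$ acts bijectively on the outer terms. Hence the first map is zero, and $Y$ is the $a$-power torsion submodule of $X_\q$. If $X_\q=aX_\q$, then it follows that $Y=aY=0$, a contradiction.

Step 4: suppose that $X$ is q.f.d. Lemma~\ref{ldcc} provides a non-zero $s\in D$ and a finitely generated $F\subseteq X$ such that $sX\subseteq F+s'X$ for all non-zero $s'\in D$. The module $X$ is torsion, so $uF=0$ for some non-zero $u\in D$. Choose $j\geq2$ with $su\notin\q_j$, and take $s'=t_j^2$. Localizing at $\q_j$ gives $X_{\q_j}=t_j^2X_{\q_j}$, contradicting Step~3. \qed
\end{para}

\begin{disc}
The failure occurs even for cyclic modules. With $D$ and $E$ as above, the trivial extension $R=D\ltimes E$ is a linearly compact ring. For $i\geq4$, the module $\Tor iDD\cong\Tor{i-2}EE$ contains $\Tor[D]{i-2}EE$ as a $D$-module direct summand, so it is not Matlis reflexive.
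\end{disc}

We conclude by showing that the side condition in Theorem~\ref{thm1}(c) cannot be omitted, even over a one-dimensional valuation domain.

\begin{ex}\label{exbass}
Let $k$ be a countable field. Let $R$ be the localization of the ring $k[t^\gamma\mid\gamma\in\mathbb Q_{\geq0}]$ at the ideal generated by the positive powers of $t$. This is a countable valuation domain of dimension one; let $\m$ be its maximal ideal. The module $M=R/tR$ is uniserial, hence q.f.d., while $k=R/\m$ is artinian and Matlis reflexive.

Each sequence $c_2,c_3,\ldots$ in $k$ defines a homomorphism $\m\to M$ by the rule $v\mapsto\sum_jc_jt^{1-1/j}v$, as almost all terms of the sum lie in $tR$. Distinct sequences define distinct maps. Hence $\Ext1kM$, which is the cokernel of $M\to\Hom\m M$, is uncountable. It is therefore an infinite-dimensional $k$-vector space. So it is neither Matlis reflexive nor noetherian over the $\m$-adic completion of $R$, which is $k$.
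\end{ex}

\end{document}
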